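# Sharp Gromov-Wasserstein rates between Reeb and Mapper graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oulhaj, Carrière and Michel equipped the Reeb graph of a Morse function on a $d$-dimensional manifold, and the Mapper graph of an $n$-sample, with metric measure space structures. They bounded the expected $p$-Gromov-Wasserstein distance between the two by $n^{-a}$ for every $a<\min\{\frac1{2d},\frac1{p(d+1)}\}$. In this article, we determine the correct rates for all $d\ge2$ and $p\ge1$. With homogeneous covers, the Mapper graph converges at rate $(\log n/n)^{1/(d+p-1)}+n^{-1/(2p)}$, where $\log n$ becomes $\log^2 n$ on surfaces. With a cover graded towards the critical values, it converges at rate $(\log n/n)^{1/d}+n^{-1/(2p)}$. Both rates come with matching lower bounds, logarithms included. We also show that the minimax rate over all estimators is $n^{-1/(2p)}$ whenever the Reeb graph has a branching point.

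## 1 Introduction

The Mapper algorithm (Singh et al., 2007) summarizes a point cloud by a graph. It covers the range of a *filter function* with overlapping intervals, clusters the points above each interval, and links the clusters that share points. Its continuous counterpart is the Reeb graph, whose points are the connected components of the level sets of the filter.

The two graphs have been compared through interleavings (de Silva et al., 2016; Munch and Wang, 2016) and through extended persistence (Carrière and Oudot, 2018). For random samples, guarantees are available in the bottleneck distance (Carrière et al., 2018), the interleaving distance (Brown et al., 2021; Pegoraro et al., 2026) and the Gromov-Hausdorff distance (Carrière and Michel, 2022).

These distances ignore the masses of the nodes. To take them into account, Oulhaj, Carrière and Michel (2025), hereafter [OCM], view both graphs as metric measure spaces. Their main result (Theorem 4.1 there) states that, for a homogeneous cover of resolution $r\sim n^{1/(d+\alpha)}$ with $\alpha>0$,

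$$\mathbb E\,\mathrm{GW}_p(\overline{\mathrm R},\mathbb M_n)\lesssim n^{-\frac{\nu}{d+\alpha}},\qquad \nu=\min\Big\{\frac12,\frac{d}{p(d+1)}\Big\}.\tag{1}$$

They leave lower bounds and minimax rates as an open direction. *In this article, we replace (1) by two-sided estimates, for the same spaces and the same distance.*

**Contributions.** There are three main results.

- **We find the rate for homogeneous covers** (Theorem 4.1). We give an upper bound at every resolution and show that it is attained.
- **We find the best rate over all covers** (Theorem 4.2). A single graded cover achieves it for every $p$.
- **We find the minimax rate** (Theorem 4.3), for every filter that has a disconnected level set.

Up to logarithms, the exponents of $1/n$ compare as follows. The improvement is strict for every $d\ge2$ and $p\ge1$.

| | bound (1), as $\alpha\to0$ | homogeneous cover | graded cover |
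|---|---|---|---|
| general | $1/\max\{2d,\,p(d+1)\}$ | $1/\max\{d+p-1,\,2p\}$ | $1/\max\{d,\,2p\}$ |
| $p=1$ | $1/(2d)$ | $1/d$ | $1/d$ |
| $p=2,\ d\ge4$ | $1/(2d+2)$ | $1/(d+1)$ | $1/d$ |

We assume that the sampling density is bounded above and below. The lower bound is also used in the proof of (1), and we show that (1) fails without it (Remark 1).

**Related work.** The framework, the splitting into estimation and approximation errors, and the comparison of level sets by the gradient flow are taken from [OCM]. Their estimation bound combines Weed and Bach (2019) with a covering number of order $\varepsilon^{-2d}$ for the Reeb graph. We use instead that this graph has finite length, and integrate fluctuations of distribution functions along it. This is classical on the line and on trees (Bobkov and Ledoux, 2019; Sommerfeld and Munk, 2018).

Disconnected supports are known to force the rate $n^{-1/(2p)}$ in Wasserstein distance (Fournier and Guillin, 2015; Niles-Weed and Berthet, 2022). We show that branching disconnects the Reeb graph in the Hausdorff metric, and that the obstruction survives the optimization over metric couplings. We also use Le Cam's two-point method (Tsybakov, 2009), the usual quantization lower bound, and the empty-ball arguments behind the order $(\log n/n)^{1/d}$ of the covering radius (Reznikov and Saff, 2016).

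Grading a mesh towards a singularity is an old idea in approximation theory (Rice, 1969). Ruscitti and McInnes (2024) vary the Mapper resolution with the density of the filter values, with guarantees in the bottleneck distance. Chambers and Meng (2025) prove stability of a Gromov-Wasserstein distance between Reeb graphs that uses a different metric and a different measure.

**Summary.** Section 2 gives the background, and Section 3 describes the geometry of the two metric measure spaces. Section 4 states and proves the main results, and Section 5 discusses what remains open. The appendices contain the local computations and a counterexample.

## 2 Background

Throughout, $M$ is a compact connected Riemannian manifold without boundary, of dimension $d\ge2$. Its geodesic distance is $\mathrm d$, its open balls are $B(x,s)$ and its volume measure is $\mathrm{Vol}$. The filter $f\colon M\to\mathbb R$ is a smooth Morse function with Lipschitz constant $L$. Its critical values need not be distinct.

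The letters $c,C$, and the symbols $\lesssim$ and $\asymp$, involve positive constants that may change from line to line. Unless stated otherwise, they depend only on $M$, $f$, $p$, the gain $g$ and the density bounds $\rho_\pm$ introduced in Section 4.

### 2.1 Reeb and Mapper graphs

**Definition 1 (Reeb graph).** A *contour* is a connected component of a level set of $f$. The Reeb graph $\mathrm R$ is the set of contours, and $\pi(x)$ is the contour through $x$.

**Definition 2 (Cover).** A *cover* is a family $\mathbb I$ of intervals $I_j=[a_j,b_j]$, $1\le j\le r$, whose union contains $f(M)$, such that $a_j<a_{j+1}<b_j<b_{j+1}$ and no point lies in three intervals. Its *refinement* $\mathbb J$ is the partition of $\bigcup_j I_j$ into the intervals $I_j\cap I_{j+1}$ and $I_j\setminus(I_{j-1}\cup I_{j+1})$.

Given a sample $X_n=\{x_1,\dots,x_n\}$, the *clusters* are the nonempty intersections of $X_n$ with the connected components of the sets $f^{-1}(I_j)$. The Mapper graph is the nerve of the clusters. As in [OCM], these components are taken in $M$. The cover may depend on $n$ and $f$, but not on the sample.

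### 2.2 Estimates from Morse theory

Let $\mathrm{Crit}(f)$ be the finite set of critical points and let $V=f(\mathrm{Crit}(f))$. For $t\in\mathbb R$ and an interval $J$ of length $|J|$, set

$$\tau(t)=\min_{v\in V}|t-v|,\qquad \ell(J)=\int_J\tau(t)^{-1/2}\,dt .$$

The integral is finite when $J$ is bounded. We also use the increasing function

$$\omega(u)=u\quad\text{if } d\ge3,\qquad \omega(u)=u\log(3+1/u)\quad\text{if } d=2 .$$

The following lemmas are proved in Appendix A.

**Lemma 2.1 (Size of the gradient).** For all $x\in M$, we have $\|\nabla f(x)\|\gtrsim \mathrm d(x,\mathrm{Crit}(f))\gtrsim\sqrt{\tau(f(x))}$.

**Lemma 2.2 (Volume of a slab).** Every interval $J$ satisfies $\mathrm{Vol}(f^{-1}(J))\le C\omega(|J|)$. Moreover, let $G$ be a compact set of regular points. For $y\in G$ and $s$ small enough in terms of $G$,

$$\mathrm{Vol}(G\cap f^{-1}(J))\le C_G|J|,\qquad \mathrm{Vol}(B(y,s)\cap f^{-1}(J))\le C_G\,s^{d-1}|J| .$$

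**Lemma 2.3 (Local thickness of a slab).** There is $s_0\in(0,1)$ with the following property. Let $J$ be an interval, $\Sigma$ a connected component of $f^{-1}(J)$, and $s\le s_0$. If $y\in\Sigma$ and $\mathrm d(y,\mathrm{Crit}(f))\ge s$, then

$$\mathrm{Vol}(\Sigma\cap B(y,s))\ge c\,s^{d-1}\min\{s,|J|\}.$$

We take $s_0$ small enough that distinct critical points are more than $2s_0$ apart.

### 2.3 Gromov-Wasserstein distance

We use the formulation of Sturm (2006). For compact metric probability spaces $X$ and $Y$,

$$\mathrm{GW}_p(X,Y)=\inf_{D,\Pi}\Big(\int_{X\times Y}D(x,y)^p\,d\Pi(x,y)\Big)^{1/p}.$$

Here $\Pi$ couples the two measures, and $D$ is a pseudometric on the disjoint union of their supports that extends the two metrics. We call $(D,\Pi)$ a *coupling*.

This distance satisfies the triangle inequality, and $\mathrm{GW}_p\ge\mathrm{GW}_1$. For two measures on one space, it is at most the Wasserstein distance $\mathrm W_p$. It dominates the distance of Mémoli (2011, Theorem 5.1), so our upper bounds hold for that distance too.

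## 3 Geometry of the Reeb and Mapper metric measure spaces

The nonempty compact subsets of $M$ form a compact metric space under the Hausdorff distance $\mathrm{d_H}$. Let $\overline{\mathrm R}$ be the closure of $\mathrm R$ in this space. Let $m$ be a probability measure on $M$ with a positive density. Following [OCM], the Reeb graph is the metric measure space $(\overline{\mathrm R},\mathrm{d_H},\mu)$ with $\mu=m\circ\pi^{-1}$. We write $\overline{\mathrm R}_m$ when $m$ varies. Note that

$$|f(x)-f(y)|\le L\,\mathrm{d_H}(\pi(x),\pi(y)).\tag{2}$$

### 3.1 Length of the Reeb graph

The set $M\setminus f^{-1}(V)$ has full measure and finitely many connected components $S_e$. We call their indices $e$ *edges*. Each $S_e$ is a cylinder over an interval $(v_e^-,v_e^+)$ between consecutive critical values (Milnor, 1963, Section 3). More precisely, the sets $\gamma_e(t)=S_e\cap f^{-1}(t)$ are contours, and the flow of $\nabla f/\|\nabla f\|^2$ carries $\gamma_e(t)$ onto $\gamma_e(t')$ in time $t'-t$.

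**Proposition 3.1.** For $v_e^-<t<t'<v_e^+$, we have $\mathrm{d_H}(\gamma_e(t),\gamma_e(t'))\le C\,\ell([t,t'])$.

*Proof.* Every point of either contour is joined to the other contour by a flow line. At level $u$, this line has speed $1/\|\nabla f\|\le C\tau(u)^{-1/2}$, by Lemma 2.1. ∎

Thus $\gamma_e$ extends to a curve of finite length on $[v_e^-,v_e^+]$, whose image we denote by $\Gamma_e$. At an endpoint $v$, we have $\gamma_e(v)=\overline{S_e}\cap f^{-1}(v)$. This set is connected, being a Hausdorff limit of connected compact sets, so it lies in a single contour.

The support of $\mu$ is $\Gamma=\bigcup_e\Gamma_e$. Since these arcs have finite length,

$$\Gamma\text{ is covered by at most } C/s \text{ sets of diameter at most } s/2,\qquad 0<s\le1.\tag{3}$$

### 3.2 Topology at branching points

**Definition 3 (Branching).** Two distinct edges $e_1,e_2$ *branch at* $v\in V$ if both start at $v$ or both end at $v$, and if $\gamma_{e_1}(v)$ and $\gamma_{e_2}(v)$ lie in the same contour. We then say that $f$ branches at $v$.

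The Reeb graph is connected in the quotient topology, so without branching it is a monotone path. Hence $f$ branches if and only if one of its level sets is disconnected. The height function on an upright torus is an example. The next result is proved in Appendix B.

**Proposition 3.2.** Suppose that $e_1$ and $e_2$ branch at $v$.

1. The arcs $\Gamma_{e_1}$ and $\Gamma_{e_2}$ lie in different connected components of $(\Gamma,\mathrm{d_H})$.
2. For $i=1,2$ and small $u>0$, we have $\mathrm{Vol}(S_{e_i}\cap\{|f-v|<u\})\ge c\,\omega(u)$.

### 3.3 Cells of the Mapper graph

Two points of $M$ belong to the same *block* if they lie in exactly the same connected components of the sets $f^{-1}(I_j)$. The *cell* $\Delta(x_i)$ is the set of sample points in the block of $x_i$. The cells are the nonempty representatives that [OCM] assign to the vertices and edges of the Mapper graph. The space $\mathbb M_n$ is the set of cells, with the metric $\mathrm{d_H}$ and the measure $\frac1n\sum_i\delta_{\Delta(x_i)}$.

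Let $J(x)$ be the element of $\mathbb J$ that contains $f(x)$. We will use repeatedly that the block of $x$ is contained in $f^{-1}(J(x))$, and that it contains the connected component of $x$ in $f^{-1}(J(x))$.

## 4 Sharp bounds on the Gromov-Wasserstein distance between the Reeb graph and the Mapper graph

Fix $p\ge1$ and $0<\rho_-<1/\mathrm{Vol}(M)<\rho_+$.

**Assumption 1.** The points $x_1,\dots,x_n$ are independent with law $m\in\mathcal P$, where $\mathcal P$ is the set of probability measures with $\rho_-\le dm/d\mathrm{Vol}\le\rho_+$.

The empirical measure is denoted by $m_n$.

**Remark 1.** The curvature hypothesis of [OCM] is automatic on a compact manifold. Their hypothesis on $m$ is stated as a bounded density and full support. However, their proof uses the bound $m(B(x,s))\ge\min\{1,as^d\}$, which by Lebesgue differentiation amounts to a positive lower bound on the density. Some such condition is necessary. Appendix C gives a fully supported bounded density for which the left side of (1) is at least $c(\log n)^{-3}$.

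### 4.1 Main results

Fix a gain $g\in(0,\frac12)$ and let $\beta=g/(2-2g)\in(0,\frac12)$. The *homogeneous cover of resolution* $r\ge2$ is given by

$$I_j=\big[\min f+(j-1-\beta)\delta_r,\ \min f+(j+\beta)\delta_r\big],\qquad \delta_r=\frac{\max f-\min f}{r}.$$

The elements of its refinement have lengths between $c\delta_r$ and $\delta_r$. Set

$$h(u)=\Big(\frac{\log(3+u)}{3+u}\Big)^{\frac1{d-1}},\qquad \lambda_n=\Big(\frac{\log n}n\Big)^{\frac1d},\qquad \varepsilon_n=\begin{cases}(\log n/n)^{\frac1{d+p-1}}&\text{if } d\ge3,\\ (\log^2 n/n)^{\frac1{p+1}}&\text{if } d=2.\end{cases}$$

The three theorems hold for all $n\ge n_0$, where $n_0$ depends neither on the cover nor on $m$.

**Theorem 4.1 (Homogeneous covers).** Let $\mathbb M_n$ be built on the homogeneous cover of resolution $r$.

1. For every $r\ge2$ and every $m\in\mathcal P$,
$$\delta_r+h(n\delta_r)\ \lesssim\ \mathbb E\,\mathrm{GW}_p(\overline{\mathrm R},\mathbb M_n)\ \lesssim\ n^{-\frac1{2p}}+\omega(\delta_r)^{\frac1p}+h(n\delta_r).$$
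In particular, for $r\asymp n\varepsilon_n^{d-1}/\log n$,
$$\mathbb E\,\mathrm{GW}_p(\overline{\mathrm R},\mathbb M_n)\lesssim\varepsilon_n+n^{-\frac1{2p}}.$$

2. Suppose that $f$ branches at $v$, and fix $\theta\in(0,1)$. For every $r$ such that all the endpoints $a_j,b_j$ are at distance at least $\theta\delta_r$ from $v$,
$$\sup_{m\in\mathcal P}\mathbb E\,\mathrm{GW}_p(\overline{\mathrm R}_m,\mathbb M_n)\ \asymp\ n^{-\frac1{2p}}+\omega(\delta_r)^{\frac1p}+h(n\delta_r)\ \gtrsim\ \varepsilon_n+n^{-\frac1{2p}},$$
with constants that also depend on $\theta$.

**Remark 2.** If $v$ is the midpoint of $f(M)$, the condition in part 2 holds for *every* $r$, with $\theta=\min\{\beta,\frac12-\beta\}$. For such filters, no resolution improves on the rate $\varepsilon_n+n^{-1/(2p)}$. Any branching filter can be put in this position by composing it with an increasing diffeomorphism of $\mathbb R$.

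For a general $v$, the condition holds with $\theta=\beta/2$ whenever $(v-\min f)/\delta_r$ is within $\beta/2$ of an integer. This happens for a positive proportion of resolutions.

**Remark 3.** At the resolution used in (1), part 1 already replaces $\nu$ by $1/p>\nu$, up to a logarithm when $d=2$.

To define the *graded cover*, consider the increasing homeomorphism of $\mathbb R$ given by

$$\phi(t)=\int_0^t\tau(u)^{\frac1d-1}\,du .$$

Take the homogeneous cover of $\phi(f(M))$ of resolution $\lceil1/\lambda_n\rceil$, and pull it back by $\phi$. The result depends on the critical values of $f$, but not on $p$ or $m$.

**Theorem 4.2 (Arbitrary covers).** Let $m\in\mathcal P$. Every cover satisfies $\mathbb E\,\mathrm{GW}_p(\overline{\mathrm R},\mathbb M_n)\gtrsim\lambda_n$, and the graded cover satisfies

$$\mathbb E\,\mathrm{GW}_p(\overline{\mathrm R},\mathbb M_n)\lesssim\lambda_n+n^{-\frac1{2p}}.$$

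**Theorem 4.3 (Minimax rate).** If $f$ branches, then

$$\inf_{\widehat Y_n}\ \sup_{m\in\mathcal P}\ \mathbb E\,\mathrm{GW}_p(\overline{\mathrm R}_m,\widehat Y_n)\asymp n^{-\frac1{2p}}.$$

The infimum is over all estimators with values in compact metric probability spaces. They may use $M$ and $f$.

For $p\le d/2$, the best rate over all covers is therefore exactly $\lambda_n$, for every Morse filter and every $m\in\mathcal P$. For a branching filter and any $p$, the best worst-case rate over all covers is exactly $\lambda_n+n^{-1/(2p)}$. In that case, the Mapper graph can attain the minimax rate if and only if $p>d/2$.

The proofs are completed in Section 4.7. We will use that $h$ is decreasing, that $h\le1$, and that $h(au)\asymp h(u)$ for each fixed $a>0$. Since $z^{-1}\le(\log z)/z\le z^{-1/2}$ for $z\ge3$,

$$\frac{\log(3+u)}{2(d-1)}\le\log\frac1{h(u)}\le\log(3+u).\tag{4}$$

Finally, $h(n\lambda_n)\asymp\lambda_n$, so by monotonicity

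$$\lambda_n\lesssim w+h(nw)\qquad\text{for all } w>0.\tag{5}$$

### 4.2 Approximation-Estimation Decomposition

Let $\mu_n=m_n\circ\pi^{-1}$. Matching $\pi(x_i)$ with $\Delta(x_i)$ and using the triangle inequality gives Proposition 4.1 of [OCM]:

$$\mathrm{GW}_p(\overline{\mathrm R},\mathbb M_n)\le \mathrm E_n+\mathrm A_n,\qquad \mathrm E_n=\mathrm W_p(\mu,\mu_n),\qquad \mathrm A_n^p=\frac1n\sum_{i=1}^n\mathrm{d_H}(\pi(x_i),\Delta(x_i))^p.\tag{6}$$

### 4.3 The estimation error $\mathrm E_n$

**Proposition 4.4.** We have $\mathbb E(\mathrm E_n^p)\le Cn^{-1/2}$.

*Proof.* Since $\mathrm W_p^p\le\mathrm{Diam}(M)^{p-1}\mathrm W_1$, it suffices to treat $p=1$. Let $\psi$ be a $1$-Lipschitz function on $\overline{\mathrm R}$, normalized so that $|\psi|\le\mathrm{Diam}(M)$. By Proposition 3.1, $\psi_e=\psi\circ\gamma_e$ is absolutely continuous and $|\psi_e'|\le C\tau^{-1/2}$.

Set $Z_e(t)=(m-m_n)(S_e\cap\{f\le t\})$. Almost surely no sample point lies in $f^{-1}(V)$, and then Fubini's theorem gives

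$$\int\psi\,d(\mu-\mu_n)=\sum_e\Big(\psi_e(v_e^+)Z_e(v_e^+)-\int_{v_e^-}^{v_e^+}\psi_e'(t)Z_e(t)\,dt\Big).$$

By Kantorovich-Rubinstein duality,

$$\mathrm W_1(\mu,\mu_n)\le C\sum_e\Big(|Z_e(v_e^+)|+\int_{v_e^-}^{v_e^+}\tau(t)^{-1/2}|Z_e(t)|\,dt\Big).$$

The result follows from $\mathbb E|Z_e(t)|\le n^{-1/2}$. ∎

### 4.4 The approximation error $\mathrm A_n$

We first show that a cell fills out its slab, even when the slab is much thinner than the spacing of the sample.

**Lemma 4.5.** Let $\Sigma$ be a connected component of $f^{-1}(J)$ for an interval $J$. Let $s\le s_0$, and let $X_N$ be an $N$-sample from $m\in\mathcal P$. Outside an event of probability at most

$$Cs^{-d}\exp\big(-cNs^{d-1}\min\{s,|J|\}\big),$$

we have $\mathrm d\big(y,\{x\}\cup(X_N\cap\Sigma)\big)\le4s$ for all $x,y\in\Sigma$.

*Proof.* Let $\Sigma'=\{y\in\Sigma:\mathrm d(y,\mathrm{Crit}(f))\ge s\}$. A maximal $s$-separated subset of $\Sigma'$ has at most $Cs^{-d}$ points $y_k$. By Lemma 2.3 and a union bound, every set $\Sigma\cap B(y_k,s)$ meets $X_N$, outside an event of the stated probability. Every point of $\Sigma'$ is then within $2s$ of $X_N\cap\Sigma$.

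Now let $y\in\Sigma\cap B(z,s)$ with $z$ critical. If $\Sigma\subset B(z,s)$, then $\mathrm d(y,x)\le2s$. Otherwise, the connected set $\Sigma$ contains a point at distance exactly $s$ from $z$. This point lies in $\Sigma'$ and is within $2s$ of $y$. ∎

**Proposition 4.6.** Given a cover, let $F$ be the preimage under $f$ of the union of the intervals $I_j$ that meet $V$. Then

$$\mathbb E(\mathrm A_n^p)\lesssim m(F)+\lambda_n^p+\sum_{J\in\mathbb J}m(f^{-1}(J))\big(\ell(J)^p+h(n|J|)^p\big).$$

*Proof.* By symmetry, $\mathbb E(\mathrm A_n^p)=\mathbb E\,\mathrm{d_H}(\pi(x_1),\Delta(x_1))^p$. We condition on $x_1$. If $x_1\in F$, we bound the distance by $\mathrm{Diam}(M)$.

Suppose that $x_1\notin F$, and write $J=J(x_1)$ and $w=|J|$. An interval $I_j$ containing $J$ has no critical value, so the block of $x_1$ lies in $S_e\cap f^{-1}(J)$ for a single edge $e$. By Proposition 3.1, every point of $\Delta(x_1)$ is within $C\ell(J)$ of $\pi(x_1)$.

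It remains to bound $H=\sup_{y\in\pi(x_1)}\mathrm d(y,\Delta(x_1))$. Let $s=A\max\{\lambda_n,h(nw)\}$, where $A\ge1/h(3)$ is a large constant. We claim that $\mathbb E(H^p\mid x_1)\le Cs^p$.

This is clear if $s>s_0$. Otherwise $nw\ge3$, and (4) gives

$$nws^{d-1}\ge\tfrac A2\log(3+nw)\ge\tfrac A2\log(1/s),\qquad ns^d\ge A\log n\ge A\log(1/s).$$

Apply Lemma 4.5 to $x_2,\dots,x_n$ and to the component of $x_1$ in $f^{-1}(J)$, with $x=x_1$. This component contains $\pi(x_1)$. For $A$ large, we obtain

$$\mathbb P(H>4s\mid x_1)\le Cs^{cA-d}\le Cs^p.$$

Since $H\le\mathrm{Diam}(M)$, the claim follows. ∎

### 4.5 Lower bounds from the widths of the cover

Wide intervals produce too few cells to approximate an arc. Narrow intervals produce cells with holes in different places, and such cells are too far from one another to lie near an arc.

Fix an edge $e$ and a nondegenerate compact interval $T\subset(v_e^-,v_e^+)$. Let $S=S_e\cap f^{-1}(T)$ and $c_0=\rho_-\mathrm{Vol}(S)/2$. Given a cover and $w>0$, set

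$$S^+=\{x\in S:|J(x)|>w\},\qquad S^-=S\setminus S^+.$$

At least one of these two sets has mass at least $c_0$.

#### 4.5.1 Wide intervals

**Proposition 4.7.** If $m(S^+)\ge c_0$, then $\mathbb E\,\mathrm{GW}_1(\overline{\mathrm R},\mathbb M_n)\ge c\min\{w,1\}$.

*Proof.* For each $J\in\mathbb J$, the set $S\cap f^{-1}(J)$ is connected, so it lies in one block. The sample points in $S^+$ therefore belong to at most $|T|/w+2$ cells. These cells have total mass at least $m_n(S^+)$.

Choose $\tau_0>0$ such that $G=\{\tau\circ f\ge\tau_0\}$ satisfies $\rho_+\mathrm{Vol}(M\setminus G)\le c_0/4$. Let $(D,\Pi)$ be a coupling. By (2), the contours within $D$-distance $s$ of a given cell have their levels in an interval of length $2Ls$. By Lemma 2.2, those contained in $G$ have $\mu$-mass at most $Cs$. Hence

$$\Pi(D>s)\ge m_n(S^+)-\frac{c_0}4-Cs\Big(\frac{|T|}w+2\Big).$$

For $s=c\min\{w,1\}$ with $c$ small, this gives $\mathrm{GW}_1(\overline{\mathrm R},\mathbb M_n)\ge s\,(m_n(S^+)-c_0/2)$. We conclude by taking expectations. ∎

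#### 4.5.2 Narrow intervals

We need an elementary fact about independent identically distributed points and a family of disjoint sets. The events that the sets are empty are pairwise nonpositively correlated, because $1-q-q'\le(1-q)(1-q')$. The same then holds for their complements. So if $N$ counts the empty sets, or the occupied sets, then $\operatorname{Var}N\le\mathbb EN$ and

$$\mathbb P(N\le\mathbb EN/2)\le4/\mathbb EN.\tag{7}$$

**Lemma 4.8.** There are constants $\kappa,C>0$ with the following property. For every $\eta\in(0,1)$, there is $s_1\in(0,1)$ such that, whenever $n\ge4$ and

$$s\le s_1,\qquad w\le\eta s,\qquad nws^{d-1}\le\kappa\log(1/s),$$

we have

$$\mathbb P\big(x_1,x_2\in S^-,\ \mathrm{d_H}(\Delta(x_1),\Delta(x_2))\le s\big)\le C\eta s.$$

*Proof.* In this proof, $c$ and $C$ do not depend on $\eta$, and $s_1\le\eta^4$ is taken small enough. Write $J_i=J(x_i)$, and let $\mathcal C$ be the event $\mathrm{d_H}(\Delta(x_1),\Delta(x_2))\le s$. We only consider pairs $x_1,x_2\in S^-$.

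By Lemma 2.2, the pairs with $J_1=J_2$ have probability at most $Cw\le C\eta s$. The pairs with $\mathrm d(x_1,x_2)\le s$ have probability at most $Cs^d\le C\eta s$. Moreover, $\mathcal C$ forces $|f(x_1)-f(x_2)|\le Ls+w$, which has probability at most $Cs$. It therefore suffices to prove that

$$\mathbb P(\mathcal C\mid x_1,x_2)\le C\eta\qquad\text{when } J_1\ne J_2\text{ and }\mathrm d(x_1,x_2)>s.$$

Fix such a pair. By symmetry, assume that $|J_1|\ge|J_2|$, and set $u=n|J_2|s^{d-1}$. Lemma 2.2 gives a constant $C_1$ such that

$$m\big(B(y,2s)\cap f^{-1}(J_2)\big)\le C_1u/n\qquad\text{for all } y\in S.\tag{8}$$

We take $\kappa=1/(8C_1)$.

*Case $u\le\eta$.* On $\mathcal C$, one of $x_3,\dots,x_n$ lies in $B(x_1,2s)\cap f^{-1}(J_2)$. By (8), this has probability at most $C_1\eta$.

*Case $u>\eta$.* The contours in $S$ are connected, and their diameters are bounded below because $d\ge2$. Thus $\pi(x_1)$ contains $k\ge c/s$ points $y_1,\dots,y_k$ at mutual distances at least $5s$. After discarding at most one of them, none is within $2s$ of $x_2$. Let $\Sigma$ be the component of $x_1$ in $f^{-1}(J_1)$, and set

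$$U_l=B(y_l,s)\cap\Sigma,\qquad W_l=B(y_l,2s)\cap f^{-1}(J_2).$$

These $2k$ sets are disjoint. Suppose that, for some $l$, the set $U_l$ contains one of $x_3,\dots,x_n$ and $W_l$ contains none. Then a point of $\Delta(x_1)$ is at distance more than $s$ from $\Delta(x_2)$, and $\mathcal C$ fails.

Since $|J_2|\le|J_1|\le s$, Lemma 2.3 gives $m(U_l)\ge cu/n\ge c\eta/n$. Each $U_l$ is therefore occupied with probability at least $c\eta$. By (7), at least $c\eta/s$ of them are occupied, outside an event of probability at most $Cs/\eta$.

Now condition on which points fall in which $U_l$. The other points are independent, with law $m$ conditioned to avoid $\bigcup_lU_l$. This union has mass at most $m(f^{-1}(J_1))\le C\omega(s)\le\frac12$. So each $W_l$ has conditional mass at most $2C_1u/n\le2C_1s^d\le\frac12$. It is then empty with probability at least

$$(1-2C_1u/n)^n\ge\exp(-4C_1u)\ge s^{1/2},$$

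where we used $u\le\kappa\log(1/s)$.

Apply (7) to the sets $W_l$ for which $U_l$ is occupied. If there are at least $c\eta/s$ of them, the probability that none is empty is at most $Cs^{1/2}/\eta$. Altogether, $\mathbb P(\mathcal C\mid x_1,x_2)\le Cs^{1/2}/\eta\le C\eta$. ∎

**Proposition 4.9.** There is a constant $A_0$ such that, if $n\ge n_0$, $m(S^-)\ge c_0$ and $h(nw)\ge A_0w$, then $\mathbb E\,\mathrm{GW}_1(\overline{\mathrm R},\mathbb M_n)\ge c\,h(nw)$.

*Proof.* Let $\nu^-=\frac1n\sum_{i:\,x_i\in S^-}\delta_{\Delta(x_i)}$. This measure is dominated by the measure of $\mathbb M_n$. For $s\le1$, let $Q=(\nu^-\otimes\nu^-)(\mathrm{d_H}\le s)$.

By (3), $\Gamma$ is covered by $K\le C/s$ sets of diameter at most $s/2$. Given a coupling $(D,\Pi)$, let $Y_k$ be the set of cells within $D$-distance $s/4$ of the $k$-th set. Each $Y_k$ has diameter at most $s$. After making the $Y_k$ disjoint, we thus have $\sum_k\nu^-(Y_k)^2\le Q$. The Markov and Cauchy-Schwarz inequalities give

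$$m_n(S^-)\le\Pi(D>s/4)+\sum_k\nu^-(Y_k)\le\frac4s\int D\,d\Pi+\sqrt{KQ}.$$

Taking the infimum over couplings and then expectations, we get

$$\mathbb E\,\mathrm{GW}_1(\overline{\mathrm R},\mathbb M_n)\ge\frac s4\Big(c_0-\sqrt{K\,\mathbb EQ}\Big).\tag{9}$$

Under the conditions of Lemma 4.8, we have $\mathbb EQ\le1/n+C\eta s$. If also $ns\ge1/\eta$, then $K\,\mathbb EQ\le C\eta$. Fix $\eta$ so that this last bound is at most $c_0^2/4$. The right side of (9) is then at least $c_0s/8$.

We check these conditions for $s=a\,h(nw)$, where $a=\min\{s_1,\kappa/(2d)\}$, with $A_0=1/(\eta a)$. Clearly $s\le s_1$ and $w\le\eta s$. By (4),

$$nws^{d-1}\le a\log(3+nw)\le\kappa\log(1/s).$$

Finally, (5) and $h(nw)\ge A_0w$ give $s\gtrsim\lambda_n$. Hence $ns\ge1/\eta$ for $n\ge n_0$. ∎

### 4.6 Lower bounds from branching

In this subsection, $e_1$ and $e_2$ branch at $v$. Let $m^0=\mathrm{Vol}/\mathrm{Vol}(M)$. For sets $P_i\subset S_{e_i}$ of positive volume and for $\zeta>0$, define

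$$m^1=m^0+\zeta\Big(\frac{\mathrm{Vol}|_{P_1}}{\mathrm{Vol}(P_1)}-\frac{\mathrm{Vol}|_{P_2}}{\mathrm{Vol}(P_2)}\Big).\tag{10}$$

This measure belongs to $\mathcal P$ as soon as $\zeta\le c\min_i\mathrm{Vol}(P_i)$.

**Lemma 4.10.** There is $\zeta_0>0$, independent of $P_1$ and $P_2$, such that $\mathrm{GW}_p(\overline{\mathrm R}_{m^0},\overline{\mathrm R}_{m^1})\ge c\,\zeta^{1/p}$ whenever $\zeta\le\zeta_0$ and $m^1\in\mathcal P$.

*Proof.* Write $\mu^i=m^i\circ\pi^{-1}$. Let $\Gamma^1,\dots,\Gamma^q$ be the connected components of $\Gamma$, with $\Gamma_{e_1}\subset\Gamma^1$. By Proposition 3.2, $q\ge2$ and $\mu^1(\Gamma^1)=\mu^0(\Gamma^1)+\zeta$. Let $\sigma>0$ be the least distance between points of different components.

The $\mu^0$-masses of unions of components form a finite set $\Lambda$. Choose $\zeta_0$ smaller than half the least gap in $\Lambda$. Choose it also smaller than the $\mu^0$-mass of every ball of radius $\sigma/8$ in $\Gamma$, which is possible by compactness. Then $\mu^1(\Gamma^1)$ is at distance exactly $\zeta$ from $\Lambda$.

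Suppose that a coupling satisfies $\Pi(D>\sigma/4)<\zeta$. Every ball of radius $\sigma/8$ in the first copy of $\Gamma$ then contains a point within $\sigma/4$ of the second copy.

Let $N_k$ be the set of points of the first copy at $D$-distance less than $\sigma/2$ from the component $\Gamma^k$ of the second copy. The sets $N_k$ are open and disjoint, and they cover $\Gamma$. So $N_1$ is a union of components, and $\mu^0(N_1)\in\Lambda$.

If $D(a,b)\le\sigma/4$, then $a\in N_1$ if and only if $b\in\Gamma^1$. Hence $|\mu^0(N_1)-\mu^1(\Gamma^1)|<\zeta$, which is a contradiction. Every coupling therefore satisfies $\int D^p\,d\Pi\ge(\sigma/4)^p\zeta$. ∎

The Mapper graph merges the two branches inside one block. It is therefore almost insensitive to a transfer of mass between them within this block.

**Proposition 4.11.** In the setting of Theorem 4.1(2), there are $\delta_*,A_1,c>0$, also depending on $\theta$, such that

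$$\sup_{m\in\mathcal P}\mathbb E\,\mathrm{GW}_p(\overline{\mathrm R}_m,\mathbb M_n)\ge c\,\omega(\delta_r)^{1/p}\qquad\text{whenever }\delta_r\le\delta_*\text{ and } n\delta_r\ge A_1.$$

*Proof.* Let $P_i=S_{e_i}\cap\{|f-v|<\theta\delta_r\}$. By Proposition 3.2, $\mathrm{Vol}(P_i)\ge c\,\omega(\delta_r)$. We may thus take for $\zeta$ in (10) a small multiple of $\omega(\delta_r)$. Lemma 4.10 then gives a constant $c_1>0$ with

$$\mathrm{GW}_p(\overline{\mathrm R}_{m^0},\overline{\mathrm R}_{m^1})\ge c_1\,\omega(\delta_r)^{1/p}.$$

The interval $(v-\theta\delta_r,v+\theta\delta_r)$ lies in a single $J\in\mathbb J$. The sets $P_1$ and $P_2$ are connected, and their closures meet a common contour at level $v$. They therefore lie in one component $\Sigma$ of $f^{-1}(J)$.

The measures $m^0$ and $m^1$ agree outside $\Sigma$. So there are independent identically distributed pairs $(x_i,x_i')$, with marginals $m^0$ and $m^1$, such that either $x_i=x_i'$ or both points lie in $\Sigma$. The resulting graphs $\mathbb M_n$ and $\mathbb M_n'$ give the same mass to each block. Their cells coincide, except for the part of one cell that lies in $\Sigma$.

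Fix $s\le s_0$. If $A_1$ is large in terms of $s$, the conclusion of Lemma 4.5 holds for both samples with probability at least $\frac34$. The two versions of the exceptional cell are then at Hausdorff distance at most $4s$. By Markov's inequality and Lemma 2.2, the mass of this cell is at most $C\omega(\delta_r)$ with probability at least $\frac34$. Hence, with probability at least $\frac12$,

$$\mathrm{GW}_p(\mathbb M_n,\mathbb M_n')\le4s\,(C\omega(\delta_r))^{1/p}\le\tfrac{c_1}2\,\omega(\delta_r)^{1/p},$$

provided that the constant $s$ is small enough. The triangle inequality now gives

$$\mathbb E\,\mathrm{GW}_p(\overline{\mathrm R}_{m^0},\mathbb M_n)+\mathbb E\,\mathrm{GW}_p(\overline{\mathrm R}_{m^1},\mathbb M_n')\ge\tfrac{c_1}4\,\omega(\delta_r)^{1/p}.\qquad∎$$

### 4.7 Proofs of the main results

*Proof of Theorem 4.3.* By Proposition 4.4, the estimator $(\overline{\mathrm R},\mathrm{d_H},\mu_n)$ has risk at most $Cn^{-1/(2p)}$.

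For the lower bound, take $P_i=S_{e_i}$ and $\zeta=cn^{-1/2}$ in (10). Then $\chi^2(m^1,m^0)\le C\zeta^2$. For $c$ small, the $\chi^2$-divergence between the laws of the two $n$-samples is at most $(1+C\zeta^2)^n-1\le1$. Their total variation distance is thus at most $\frac12$, so the samples can be coupled to coincide with probability at least $\frac12$.

By the triangle inequality and Lemma 4.10, the two risks of any estimator add up to at least

$$\tfrac12\mathrm{GW}_p(\overline{\mathrm R}_{m^0},\overline{\mathrm R}_{m^1})\ge cn^{-1/(2p)}.\qquad∎$$

*Proof of Theorem 4.1.* Write $\delta=\delta_r$.

*Upper bound.* At most $2|V|$ intervals $I_j$ meet $V$, so Lemma 2.2 gives $m(F)\lesssim\omega(\delta)$. Since $\sum_J\ell(J)\le C$, it also gives

$$\sum_Jm(f^{-1}(J))\,\ell(J)^p\lesssim\omega(\delta)\Big(\sum_J\ell(J)\Big)^p\lesssim\omega(\delta).$$

Proposition 4.6 and (5) now yield $\mathbb E(\mathrm A_n^p)\lesssim\omega(\delta)+h(n\delta)^p$. The upper bound follows from (6), Proposition 4.4 and Jensen's inequality.

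If $r\asymp n\varepsilon_n^{d-1}/\log n$, then $\log(n\delta)\asymp\log(1/\delta)\asymp\log n$. It follows that

$$h(n\delta)\asymp\varepsilon_n\asymp\omega(\delta)^{1/p}.\tag{11}$$

*Lower bound in part 1.* With $w$ a small multiple of $\delta$, we have $S^+=S$, and Proposition 4.7 gives the lower bound $c\delta$. With $w=\delta$, we have $S^-=S$, and Proposition 4.9 gives the lower bound $c\,h(n\delta)$ unless $h(n\delta)<A_0\delta$. In that case the first bound suffices.

*Part 2.* The term $n^{-1/(2p)}$ comes from Theorem 4.3, and the term $h(n\delta)$ from part 1. The term $\omega(\delta)^{1/p}$ comes from Proposition 4.11, unless $\delta>\delta_*$ or $n\delta<A_1$. In these two cases, part 1 already bounds the risk below by a constant.

Finally, $\omega$ is increasing and $h$ is decreasing. So (11) implies that $\omega(\delta_r)^{1/p}+h(n\delta_r)\gtrsim\varepsilon_n$ for every $r$. ∎

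*Proof of Theorem 4.2.* For the lower bound, take $w=a\lambda_n$ with $a\le1$ a small constant. Then $h(nw)\ge h(n\lambda_n)\ge c\lambda_n\ge A_0w$. One of Propositions 4.7 and 4.9 applies, and either gives the bound $c\lambda_n$.

We turn to the graded cover. Its intervals lie in a fixed bounded set, and every $J$ in $\mathbb I$ or in $\mathbb J$ satisfies

$$\int_J\tau(t)^{\frac1d-1}\,dt\asymp\lambda_n.\tag{12}$$

We bound the terms of Proposition 4.6 in turn. First, $1-\frac1d\ge\frac12$, so (12) gives $\ell(J)\lesssim\lambda_n$.

Second, if $I_j$ contains $v\in V$, then $\tau(t)\le|t-v|$ and (12) gives $|I_j|\lesssim\lambda_n^d$. Hence $m(F)\lesssim\omega(\lambda_n^d)\lesssim n^{-1/2}$.

Third, we claim that

$$|J|\gtrsim\lambda_n\,\tau(t)^{1-\frac1d}\qquad\text{for all } t\in J\in\mathbb J.$$

If $|J|\le\tau(t)/2$, then $\tau\ge\tau(t)/2$ on $J$, and the claim follows from (12). If $|J|>\tau(t)/2$, we use

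$$\lambda_n\lesssim\sum_{v\in V}\int_J|u-v|^{\frac1d-1}\,du\lesssim|J|^{\frac1d}$$

and multiply by $|J|^{1-1/d}$.

The claim gives $h(n|J|)^{d-1}\lesssim\lambda_n^d/|J|\lesssim(\lambda_n\tau(t)^{-1/d})^{d-1}$ for $t\in J\setminus V$. Let $q=\min\{p,3d/4\}$. Since $h\le1$,

$$\sum_Jm(f^{-1}(J))\,h(n|J|)^p\lesssim\lambda_n^q\int_M\tau(f(x))^{-q/d}\,dm(x)\lesssim\lambda_n^q\lesssim\lambda_n^p+n^{-1/2}.$$

The integral is bounded because $q/d\le\frac34$ and $m(\tau\circ f\le u)\lesssim\omega(u)$.

Thus $\mathbb E(\mathrm A_n^p)\lesssim\lambda_n^p+n^{-1/2}$. We conclude with (6) and Proposition 4.4. ∎

**Remark 4 (Dimension one).** Lemma 2.1 and Propositions 3.1 and 4.4 also hold for $d=1$. Contours are then points, and each cell of a homogeneous cover lies in an arc of length at most $C\sqrt{\delta_r}$. So (6) gives the bound $Cn^{-1/(2p)}$ for $r\ge n$. This removes the loss $\alpha$ from (1) when $d=1$. We do not claim that it is sharp.

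## 5 Discussion

Three effects govern the Gromov-Wasserstein error of the Mapper graph. The masses of the branches fluctuate, the cover merges branches near critical values, and thin cells contain too few points to fill their contours. Grading the cover makes the second effect negligible. No cover avoids the other two.

Some cases remain open. When all level sets are connected, our upper bounds still hold, but the terms $n^{-1/(2p)}$ and $\omega(\delta_r)^{1/p}$ may not be optimal. Also, our lower bounds concern Sturm's distance, and convergence in Mémoli's smaller distance could be faster.

Finally, as in [OCM], the clusters and the distances are computed on the true manifold, and in Theorem 4.3 only the sampling measure is unknown. The minimax lower bound carries over to any larger model. It would be useful to know which of the upper bounds persist when the connected components, the geodesic distance or the critical values have to be estimated.

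## Appendix A. Proofs for Section 2

### A.1 Proof of Lemma 2.1

Near a critical point $z$, the nondegeneracy of the Hessian gives $\|\nabla f(x)\|\ge c\,\mathrm d(x,z)$. Taylor's formula gives $|f(x)-f(z)|\le C\,\mathrm d(x,z)^2$. Outside fixed neighborhoods of the critical points, $\|\nabla f\|$ and $\mathrm d(\cdot,\mathrm{Crit}(f))$ are bounded above and below, and $\tau\circ f$ is bounded. ∎

### A.2 Proof of Lemma 2.2

A compact set of regular points has a neighborhood covered by finitely many bi-Lipschitz charts in which $f$ is a coordinate. Both estimates involving $G$ follow from Fubini's theorem in these charts.

It remains to bound the volume of $f^{-1}(J)$ in a Morse chart, where $f=v-|y|^2+|z|^2$ with $|y|,|z|\le1$.

Suppose that one of the two variables, say $z$, has dimension $k\ge2$. The map $t\mapsto t^{k/2}$ is Lipschitz on $[0,1]$. So for fixed $y$, the set of $z$ with $f\in J$ has measure at most $C|J|$.

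Otherwise $d=2$, and a linear change of variables gives $f=v+yz$. For fixed $y$, the set of $z$ with $f\in J$ has measure at most $C\min\{1,|J|/|y|\}$. Integrating in $y$ gives $C\omega(|J|)$. ∎

### A.3 Proof of Lemma 2.3

Let $b=\|\nabla f(y)\|$, so that $cs\le b\le L$ by Lemma 2.1. Use normal coordinates $(u,t)\in\mathbb R^{d-1}\times\mathbb R$ at $y$, with the last axis along $\nabla f(y)$. On a ball of fixed radius, these charts are uniformly bi-Lipschitz and the second derivatives of $f$ are uniformly bounded.

There is thus a constant $a\in(0,\frac12)$ such that, on the cylinder $\{|u|\le as,\ |t|\le as\}\subset B(y,s)$, the coordinate gradient of $f$ is within $b/4$ of $(0,b)$. On this cylinder, $\partial_tf\in[3b/4,5b/4]$ and $|f(u,0)-f(y)|\le abs/4$. For each $u$, the range of $t\mapsto f(u,t)$ therefore contains

$$J_0=[f(y)-abs/2,\ f(y)+abs/2].$$

The map $(u,t)\mapsto(u,f(u,t))$ is a diffeomorphism of the cylinder onto its image. The preimage of $\{|u|\le as\}\times(J\cap J_0)$ is connected, contains $y$, and lies in $f^{-1}(J)$. It is thus contained in $\Sigma$. Its volume is at least

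$$c\,s^{d-1}\,\frac{|J\cap J_0|}b\ge c\,s^{d-1}\min\Big\{\frac{|J|}L,\frac{as}2\Big\}.\qquad∎$$

## Appendix B. Proof of Proposition 3.2

We argue for edges that start at a critical value $v$. Edges that end at $v$ are treated by replacing $f$ with $-f$.

For $x\in f^{-1}(v)$, take a small coordinate ball $U$ centered at $x$, with $f(U)\cap V=\{v\}$, on which $f-v$ is either a coordinate or a Morse quadratic form. Each component $O$ of $U\cap\{f>v\}$ lies in a single $S_e$, and then $\overline O\cap f^{-1}(v)\subset\gamma_e(v)$. Conversely, if $e$ starts at $v$ and $x\in\gamma_e(v)$, then $S_e$ contains such a component. We draw two consequences.

(a) If $x$ is regular or a local extremum, then $U\cap\{f>v\}$ is connected or empty, since $d\ge2$. So $x$ belongs to $\gamma_e(v)$ for at most one edge $e$ starting at $v$.

(b) If $x$ is a saddle, then $U\cap\{f>v\}$ is a cone $\{|z|>|y|\}$. The closure of each of its components contains regular points of $f^{-1}(v)$.

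*Part 1.* Let $e\ne e'$ start at $v$. If $\gamma_e(v)=\gamma_{e'}(v)$, this nonempty set consists of saddles by (a), yet it contains a regular point by (b). Hence distinct arcs $\Gamma_e$ never have the same initial point. Likewise, they never have the same final point.

Distinct arcs can only meet at their endpoints. Each component of $\Gamma$ is therefore a chain of arcs, in which each arc starts where the previous one ends. The level increases strictly along such a chain. The arcs $\Gamma_{e_1}$ and $\Gamma_{e_2}$ lie over the same interval of levels, so they belong to different chains.

*Part 2.* Let $K$ be the contour that contains $\gamma_{e_1}(v)$ and $\gamma_{e_2}(v)$. These two sets differ, so $K$ is not a point and contains no local extremum.

Suppose that all points of $\gamma_{e_1}(v)$ are regular. By the local description, this set is then open and closed in $K$, so it equals $K$. It thus shares a regular point with $\gamma_{e_2}(v)$, which contradicts (a). Hence $\gamma_{e_1}(v)$ contains a saddle, and $S_{e_1}$ contains a component of the corresponding cone.

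If $d\ge3$, take a regular point of $\gamma_{e_1}(v)$, given by (b). The set $S_{e_1}$ contains a coordinate half-ball at this point, which gives the lower bound $cu$.

If $d=2$, choose coordinates at the saddle such that $f=v+yz$ and $S_{e_1}$ contains a square $\{0<y,z<a\}$. For small $u$, the part of this square where $yz<u$ has area at least $cu\log(1/u)$.

The same argument applies to $e_2$. ∎

## Appendix C. Proof of the claim in Remark 1

Let $M$ be the unit sphere in $\mathbb R^3$, with latitude $\vartheta$ and longitude $\varphi\in(-\pi,\pi]$, and let $f=\sin\vartheta$. Let $z$ be the point $\vartheta=\varphi=0$, and let $m$ have a density proportional to $\exp(-1/\mathrm d(x,z))$. This density is bounded, and $m$ has full support. Take $r\sim n^{1/(2+\alpha)}$, $\delta=\delta_r$ and $s=1/(2\log n)$, with $n$ large.

Write $\vartheta_i=\vartheta(x_i)$. The contours are circles of latitude, so $\mathrm{d_H}(\pi(x_1),\pi(x_2))=|\vartheta_1-\vartheta_2|$. The cells are the nonempty sets $X_n\cap f^{-1}(J)$, and the latitude varies by at most $C\sqrt\delta$ on each. Hence

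$$\mathrm{d_H}(\Delta(x_1),\Delta(x_2))\ge|\vartheta_1-\vartheta_2|-C\sqrt\delta.\tag{13}$$

Outside an event of probability at most $Cn\exp(-1/s)+Cr\exp(-cn\delta s)\le C/n$, the following two properties hold.

- The ball $B(z,s)$ contains no sample point.
- Every slab $f^{-1}(J)$ that meets $\{\pi/6\le\vartheta\le\pi/3\}$ contains a sample point with $|\varphi|\le s/4$.

Suppose in addition that $|\vartheta_1|\le s/4$ and $\vartheta_2\in[\pi/6,\pi/3]$. All these conditions hold together with probability at least $cs$. Every $x\in\Delta(x_1)$ then has $|\varphi(x)|\ge s/2$, while some $y\in\Delta(x_2)$ has $|\varphi(y)|\le s/4$. The spherical law of cosines reads

$$\cos\mathrm d(x,y)=\cos\big(\vartheta(x)-\vartheta(y)\big)-\cos\vartheta(x)\cos\vartheta(y)\,\big(1-\cos(\varphi(x)-\varphi(y))\big).$$

Since the cosine is $1$-Lipschitz, it gives $\mathrm d(x,y)\ge|\vartheta(x)-\vartheta(y)|+cs^2$. On this event, (13) thus improves by $cs^2$.

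Consider the mean distance between two independent points of a metric measure space. In expectation, its value on $\mathbb M_n$ exceeds its value on $\overline{\mathrm R}$ by at least $cs^3-C\sqrt\delta-C/n$. By the triangle inequality, its values on two spaces differ by at most $2\,\mathrm{GW}_1$. Therefore $\mathbb E\,\mathrm{GW}_p(\overline{\mathrm R},\mathbb M_n)\ge c(\log n)^{-3}$. ∎

## References

Bobkov, S., Ledoux, M. (2019). One-dimensional empirical measures, order statistics, and Kantorovich transport distances. *Mem. Amer. Math. Soc.* 261.

Brown, A., Bobrowski, O., Munch, E., Wang, B. (2021). Probabilistic convergence and stability of random mapper graphs. *J. Appl. Comput. Topol.* 5, 99–140.

Carrière, M., Michel, B. (2022). Statistical analysis of Mapper for stochastic and multivariate filters. *J. Appl. Comput. Topol.* 6, 331–369.

Carrière, M., Michel, B., Oudot, S. (2018). Statistical analysis and parameter selection for Mapper. *J. Mach. Learn. Res.* 19(12), 1–39.

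Carrière, M., Oudot, S. (2018). Structure and stability of the one-dimensional Mapper. *Found. Comput. Math.* 18, 1333–1396.

Chambers, E. W., Meng, G. (2025). A stable and theoretically grounded Gromov-Wasserstein distance for Reeb graph comparison using persistence images. arXiv:2507.01171.

de Silva, V., Munch, E., Patel, A. (2016). Categorified Reeb graphs. *Discrete Comput. Geom.* 55, 854–906.

Fournier, N., Guillin, A. (2015). On the rate of convergence in Wasserstein distance of the empirical measure. *Probab. Theory Related Fields* 162, 707–738.

Mémoli, F. (2011). Gromov-Wasserstein distances and the metric approach to object matching. *Found. Comput. Math.* 11, 417–487.

Milnor, J. (1963). *Morse Theory.* Princeton University Press.

Munch, E., Wang, B. (2016). Convergence between categorical representations of Reeb space and Mapper. *32nd International Symposium on Computational Geometry*, 53:1–53:16.

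Niles-Weed, J., Berthet, Q. (2022). Minimax estimation of smooth densities in Wasserstein distance. *Ann. Statist.* 50. arXiv:1902.01778.

[OCM] Oulhaj, Z., Carrière, M., Michel, B. (2025). Gromov-Wasserstein bound between Reeb and Mapper graphs. arXiv:2506.02810.

Pegoraro, M., Conforti, A., Carrière, M. (2026). Building confidence regions for Reeb graphs using the interleaving distance. arXiv:2607.08458.

Reznikov, A., Saff, E. B. (2016). The covering radius of randomly distributed points on a manifold. *Int. Math. Res. Not.* arXiv:1504.03029.

Rice, J. R. (1969). On the degree of convergence of nonlinear spline approximation. In *Approximations with Special Emphasis on Spline Functions.* Academic Press.

Ruscitti, K. D., McInnes, L. (2024). Improving Mapper's robustness by varying resolution according to lens-space density. arXiv:2410.03862.

Singh, G., Mémoli, F., Carlsson, G. (2007). Topological methods for the analysis of high dimensional data sets and 3D object recognition. *Symposium on Point Based Graphics*, 91–100.

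Sommerfeld, M., Munk, A. (2018). Inference for empirical Wasserstein distances on finite spaces. *J. R. Stat. Soc. B* 80. arXiv:1610.03287.

Sturm, K.-T. (2006). On the geometry of metric measure spaces. *Acta Math.* 196, 65–131.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.

Weed, J., Bach, F. (2019). Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. *Bernoulli* 25, 2620–2648.
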